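\documentclass{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]

\title{Rectangular diagrams of surfaces: a short proof that the basic moves suffice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dynnikov and Prasolov proved that an isotopy between two surfaces presented by rectangular diagrams can be decomposed into basic moves, even relative to a part of the boundary. We give a shorter proof. It rests on the observation that finger moves made along radii of the pages commute with one another.
\end{abstract}

\maketitle

\section{Introduction}

All homeomorphisms and isotopies below are piecewise smooth, and we smooth them when convenient. The word \emph{surface} stands for a compact $C^1$-surface with corners in~$\mathbb S^3$, possibly closed, disconnected, or non-orientable. As in~\cite{dp20}, a \emph{morphism} $F\to F'$ is a component~$[g]$ of the space of orientation preserving homeomorphisms~$g$ of~$\mathbb S^3$ with $g(F)=F'$. An isotopy of a surface extends to~$\mathbb S^3$ and thus defines a morphism.

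Rectangular diagrams of surfaces are due to Dynnikov and Prasolov, who showed in~\cite{dp17} that they represent all isotopy classes and introduced the basic moves in~\cite{dp21}. In~\cite{dp20} they proved that these moves generate all isotopies (Theorem~\ref{main} below). A version for convex surfaces appears in~\cite{dp24}.

A diagram can be read off from the sections of a surface by the pages of an open book, provided that the sections contain no closed curves. Such curves can be destroyed by the finger moves of Ito and Kawamuro~\cite{IK}, but there is no preferred way to do so, and this is the main difficulty. In~\cite{dp20} the possible ways are followed through every kind of degeneration of a generic isotopy, and the result is recorded by moves of an intermediate sort of diagrams. That any two ways are related is stated there without proof.

We instead attach a class of diagrams to each individual surface. Fingers that run along radii of the pages at different angles are disjoint. Hence two systems of such fingers can be applied together, and the choice of a system is immaterial. A system that suits a surface suits all nearby ones, so the class is locally constant. As a result, two saddles in one page have to be examined only when there are no closed curves. The proof needs no calculus of moves of movie diagrams, no elimination of half-wrinkles at the end, and no appeal to the representability theorem of~\cite{dp17}.

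Several ingredients come from~\cite{dp20}, and we prove them again in the form we need. These are bubbles, the tree of regions, the three ways to interchange two events, the removal of a rectangle, and the use of collars to move the boundary. Interchanging adjacent saddles goes back to Birman and Menasco~\cite{BM}, and arc presentations of links to Cromwell~\cite{crom}. Pulling along straight lines is in the spirit of the proof of Markov's theorem in~\cite{LR}.

Besides general position, uniqueness of collars, and the Alexander trick, we use the following case of Cerf's theorem~\cite{cerf}. In a generic path of functions on a surface, the critical points are nondegenerate and have distinct values except at finitely many moments. At each of these either two critical values cross, or two critical points are born or cancelled according to the model $\pm(x^3-sx+y^2)$.

Section~\ref{prelim} contains the definitions and the statement of the theorem, and Section~\ref{bubbles} two auxiliary moves. In Sections~\ref{loopfree}--\ref{fixed} the class is defined for more and more general surfaces with a fixed boundary. The proof is completed in Section~\ref{boundary}.

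\section{Preliminaries. Diagrams and their moves}\label{prelim}

We view $\mathbb S^3$ as the join $\mathbb S^1*\mathbb S^1$ with coordinates $(\theta,\varphi,\tau)$. The circle $A=\{\tau=0\}$, parametrized by~$\varphi$, is the \emph{binding}. The \emph{page}~$P_\theta$ is the disc bounded by~$A$ on which the first coordinate equals~$\theta$, and its point with $\tau=1$ is its \emph{pole}. The sets $F\cap P_\theta$ are the \emph{sections} of a surface~$F$. A \emph{chord} is an arc in a page with both ends on~$A$. We denote it by the pair of its ends.

For $v=(\theta,\varphi)\in\mathbb T^2$, let $\widehat v$ be the \emph{radius} of~$P_\theta$ that ends at $\varphi\in A$, and put $\widehat X=\bigcup_{v\in X}\widehat v$. The circles $\theta=\mathrm{const}$ and $\varphi=\mathrm{const}$ in~$\mathbb T^2$ are \emph{meridians} and \emph{longitudes}, or collectively \emph{levels}. A finite set~$X$ with zero or two points on each level is a \emph{link diagram}, and then $\widehat X$ is a link.

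Write $[x;y]$ for the positively oriented arc of~$\mathbb S^1$ from~$x$ to~$y$. A \emph{rectangle} is a set $[\theta_1;\theta_2]\times[\varphi_1;\varphi_2]\subset\mathbb T^2$. Its corners $(\theta_1,\varphi_1)$ and $(\theta_2,\varphi_2)$ have \emph{type}~$\diagdown$, and the other two have type~$\diagup$. Two rectangles are \emph{compatible} if they meet at most in common corners, or meet in a rectangle containing no corner of either.

\begin{defi}
A \emph{rectangular diagram of a surface}, or just a \emph{diagram}, is a finite set~$\Pi$ of pairwise compatible rectangles with at most two free vertices on each level. Here \emph{vertices} are the corners of the rectangles, and a vertex is \emph{free} if it is a corner of only one of them. The free vertices form a link diagram~$\partial\Pi$. A level containing a vertex is \emph{occupied}.
\end{defi}

To a rectangle $r=[\theta_1;\theta_2]\times[\varphi_1;\varphi_2]$ corresponds a disc~$\widehat r$, its \emph{tile}~\cite[Section~2]{dp17}. Its \emph{edges} are the radii~$\widehat v$ over the corners of~$r$, and its interior is a graph over the interior of~$r$. Thus, for $\theta\in(\theta_1;\theta_2)$, its section is a chord separating the arc $(\varphi_1;\varphi_2)\subset A$ from the pole. The tangent planes along~$\widehat v$ determine the type of~$v$ and are determined by it. They are transverse to the page except at the pole. The tiles of~$\Pi$ form a surface~$\widehat\Pi$ transverse to~$A$, with boundary~$\widehat{\partial\Pi}$.

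\begin{defi}
Let $v_1=(\theta_0,\varphi_1)$ and $v_2=(\theta_0,\varphi_2)$ lie on an occupied meridian. Take $\theta_-,\theta_*,\theta_+$, in this order, in an interval centred at~$\theta_0$ and free of other occupied meridians. To \emph{split} the meridian at~$v_1,v_2$ is to move the vertical sides lying on it to~$\theta_+$ if they are contained in $[\varphi_1;\varphi_2]$, to move them to~$\theta_-$ if they are contained in $[\varphi_2;\varphi_1]$, and to add the rectangles
$$r_-=[\theta_-;\theta_*]\times[\varphi_1;\varphi_2],\qquad r_+=[\theta_*;\theta_+]\times[\varphi_2;\varphi_1].$$
If $v_1$ and $v_2$ are vertices of types~$\diagdown$ and~$\diagup$, this is a \emph{wrinkle creation}. If they are moreover free, one of the meridians~$\theta_\pm$ receives no old side, and omitting the corresponding~$r_\pm$ gives a \emph{half-wrinkle creation}. If $v_2$ is a vertex of type~$\diagup$, while $v_1$ lies in no rectangle and on no occupied longitude, the splitting is a \emph{stabilization}.
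\end{defi}

\begin{defi}
Let $\theta_2\in(\theta_1;\theta_3)$. Suppose that $[\theta_1;\theta_2]\times[\varphi_1;\varphi_2]$ and $[\theta_2;\theta_3]\times[\varphi_2;\varphi_1]$ contain no vertices of~$\Pi$ and that their corners lie in no rectangle of~$\Pi$. An \emph{exchange move} interchanges the group of occupied meridians in $(\theta_1;\theta_2)$ with the group in $(\theta_2;\theta_3)$, keeping the order within each group. The new positions in $(\theta_1;\theta_3)$ are otherwise arbitrary, so either group may be left in place.
\end{defi}

\begin{defi}\label{flype}
Let $\theta_2\in(\theta_1;\theta_3)$ and $\varphi_2\in(\varphi_1;\varphi_3)$. Suppose that $\Pi$ contains
\begin{align*}
r_1&=[\theta_1;\theta_2]\times[\varphi';\varphi_3],& r_2&=[\theta_2;\theta_3]\times[\varphi_3;\varphi''],\\
r_3&=[\theta_3;\theta'']\times[\varphi_2;\varphi_3],& r_4&=[\theta';\theta_3]\times[\varphi_1;\varphi_2],
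\end{align*}
and that its only vertices in $[\theta_1;\theta_3]\times[\varphi_1;\varphi_3]$ are the five points $(\theta_i,\varphi_3)$, $(\theta_3,\varphi_j)$. A \emph{flype} replaces these rectangles by
\begin{align*}
r_1'&=[\theta_1;\theta_2]\times[\varphi';\varphi_1],& r_2'&=[\theta_2;\theta_3]\times[\varphi_1;\varphi''],\\
r_3'&=[\theta_1;\theta'']\times[\varphi_2;\varphi_3],& r_4'&=[\theta';\theta_1]\times[\varphi_1;\varphi_2].
\end{align*}
\end{defi}

The \emph{basic moves} are the above moves, their inverses, and their images under the symmetries generated by $\theta\leftrightarrow\varphi$ and $\theta\mapsto-\theta$. This is the list of~\cite{dp20}, since $\theta\leftrightarrow\varphi$ takes a flype to a flype, and a half-turn takes it to an inverse flype.

Each basic move comes with a morphism. For an exchange move, the tiles of the two empty rectangles cut the pages with $\theta\in(\theta_1;\theta_3)$ in halves, and the two families of half-pages slide along~$\theta$ independently. Any other move replaces one disc or half-disc in the surface by another. Its morphism is given by a homeomorphism supported in a ball that meets the surfaces only in these pieces.

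A move $\Pi\mapsto\Pi'$ is \emph{fixed on} $R\subset\partial\Pi$ if the points of~$R$ remain free vertices and keep their types.

\begin{theo}[Dynnikov--Prasolov~\cite{dp20}]\label{main}
Let $\Pi$ and $\Pi'$ be diagrams, $R\subset\partial\Pi$ a possibly empty link diagram, $L=\widehat R$, and $\mu:\widehat\Pi\to\widehat\Pi'$ a morphism. The following are equivalent.
\begin{enumerate}
\item[(i)] We have $\mu=[g_1]$ for an isotopy~$g_t$ of~$\mathbb S^3$ that starts at the identity, is fixed on~$L$, and keeps the tangent planes to $g_t(\widehat\Pi)$ along~$L$ constant.
\item[(ii)] The morphism~$\mu$ is the composition of the morphisms of a sequence of basic moves fixed on~$R$.
\end{enumerate}
\end{theo}

In~\cite{dp20} condition~(i) is phrased for a chosen homeomorphism. Since (ii) involves only its class, we state both conditions for the class. The diagram~$R$ is fixed from now on, and a morphism satisfying~(ii) is called \emph{realizable}.

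\section{Shifts and bubbles}\label{bubbles}

A homeomorphism is \emph{pagewise} if it fixes~$A$ pointwise and preserves each page. A \emph{wedge} is the union of the pages over an interval. The following lemma serves to identify morphisms throughout the paper.

\begin{lemm}\label{alex}
Let $Q$ be a ball such that each component of $F\cap Q$ is a disc whose boundary lies in~$\partial Q$, except possibly for one arc of~$\partial F$. Two homeomorphisms $g,g'$ taking~$F$ to~$F'$ define the same morphism in each of the following cases:
\begin{enumerate}
\item[(a)] both are the identity outside~$Q$;
\item[(b)] the sections of~$F$ are forests, $Q$ is a wedge, and both are pagewise outside~$Q$.
\end{enumerate}
Case~\textup{(b)} also holds with $Q$ empty.
\end{lemm}

\begin{proof}
The map $g^{-1}g'$ preserves~$F$. In case~(b) we make it the identity outside~$Q$ by applying the Alexander trick, in all these pages at once, to the edges of the section and then to the complementary discs. In both cases the same trick now makes it the identity on $F\cap Q$, and then on the balls obtained by cutting~$Q$ along~$F$.
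\end{proof}

\begin{defi}
A \emph{shift} moves an occupied level without crossing the others. Next, let $r=[\theta_1;\theta_2]\times[\varphi_1;\varphi_2]\in\Pi$, and let $[\theta_3;\theta_4]\subset(\theta_1;\theta_2)$ contain no occupied meridian. Suppose that $[\theta_3;\theta_4]\times[\varphi_1;\varphi_2]$ lies in the interior of no rectangle of~$\Pi$. A \emph{vertical bubble} replaces~$r$ by
$$[\theta_1;\theta_3]\times[\varphi_1;\varphi_2],\quad[\theta_3;\theta_4]\times[\varphi_2;\varphi_1],\quad[\theta_4;\theta_2]\times[\varphi_1;\varphi_2].$$
It does not change which points of~$A$ are joined in the sections, and we give it the pagewise morphism. \emph{Horizontal bubbles} are defined symmetrically.
\end{defi}

\begin{lemm}\label{bubble}
Bubbles, and shifts of levels disjoint from~$R$, are realizable.
\end{lemm}

\begin{proof}
Split a meridian at the two ends of a side lying on it. The positions of the three new meridians can be chosen freely, so the same diagram arises in this way from a slightly shifted one. This realizes small shifts, and hence all shifts.

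For a bubble, split the meridian~$\theta_1$ at the left corners of~$r$, taking $\theta_-=\theta_1$. This creates a bubble on two meridians $\theta_*,\theta_+$ next to~$\theta_1$, whose vertices lie only at the heights $\varphi_1,\varphi_2$. By compatibility, the occupied meridians crossing~$r$ have no vertices in $[\varphi_1-\eta;\varphi_2+\eta]$ for small $\eta>0$. The longitudes $\varphi_1-\eta$ and $\varphi_2+\eta$ are not covered by rectangles just before~$\theta_*$, just after~$\theta_+$, or just after~$\theta_4$. So an exchange move along these longitudes carries $\theta_*,\theta_+$ to $\theta_3,\theta_4$ and leaves all other meridians in place. Neither move changes the pattern of the sections, so their morphisms are pagewise.
\end{proof}

\section{Loop-free surfaces}\label{loopfree}

\begin{defi}
Let $X$ be a link diagram with $\widehat X\subset F$. The surface~$F$ is \emph{standard along}~$\widehat X$ if it is transverse to~$A$ at the points of $\widehat X\cap A$, coincides near each pole in~$\widehat X$ with a union of one or two tiles, and is transverse to the pages elsewhere on~$\widehat X$. The two radii of~$\widehat X$ at such a pole are required to be edges of these tiles, which gives the points of~$X$ their types.
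\end{defi}

In Sections~\ref{loopfree}--\ref{fixed} we assume that $\partial F=\widehat X$, where $X\supset R$, and that $F$ is standard along~$\partial F$. All isotopies are stationary near~$\partial F$.

We call $F$ \emph{Morse} if it is transverse to~$A$ and all critical points of~$\theta$ on $F\setminus(A\cup\partial F)$ are nondegenerate, that is, are saddles or extrema. These points and the poles on~$\partial F$ are the \emph{events} of~$F$. A Morse surface is \emph{generic} if no page contains two events. A \emph{loop} is a simple closed curve in a section. A Morse surface without loops is \emph{loop-free}; it then has no extrema. Being loop-free is an open condition, because resolving the vertices of a forest gives a forest.

Tiles are always understood up to a pagewise smoothing at interior poles. Thus an interior pole with two tiles is a regular point, and one with four tiles is a saddle.

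Let $F$ be generic and loop-free. Its sections consist of disjoint chords, except that in the page of an event one component is a star with rays ending on~$A$. The star has four rays at a saddle, and two or three rays at a boundary pole. A diagram~$\Pi$ \emph{represents}~$F$ if a pagewise homeomorphism takes~$F$ to~$\widehat\Pi$ and the points of~$X$ have the same types for both. By Lemma~\ref{alex} this defines a unique morphism $F\to\widehat\Pi$.

\begin{defi}
A \emph{presentation} of a surface~$F$ is a morphism $\nu:F\to\widehat\Pi$ with $R\subset\partial\Pi$. Presentations $\nu,\nu'$ are \emph{equivalent} if $\nu'\nu^{-1}$ is realizable. We are going to assign to~$F$ an equivalence class~$\langle F\rangle$ of presentations. A morphism $F\to F'$ \emph{preserves the class} if composing with it takes $\langle F'\rangle$ to~$\langle F\rangle$.
\end{defi}

\begin{lemm}\label{walk}
Every generic loop-free surface~$F$ is represented by a diagram, and all such diagrams give equivalent presentations.
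\end{lemm}

\begin{proof}
Call the components of $P_\theta\setminus F$ \emph{regions}. In a page without events, the regions and the chords are the vertices and the edges of a tree. A \emph{walk} is a choice of a region~$Z(\theta)$ that varies continuously, except at events and at finitely many other moments when it \emph{steps} over one chord. We require that:
\begin{enumerate}
\item just before and just after an event, the closure of~$Z$ contains the ends of all rays of the star;
\item every chord that persists in all pages is stepped over.
\end{enumerate}
Condition~(1) determines~$Z$, except next to a star with two rays, on the side where the chord exists. There the two choices give the two vertices opposite pairs of types, and we require the choice prescribed by~$F$. Walks exist because trees are connected.

If $\Pi$ represents~$F$, the regions containing the poles form a walk. Conversely, fix a walk. For each maximal interval during which a chord persists and is not stepped over, take the product of its closure with the arc of~$A$ that the chord cuts off from~$Z$. Two chords in one page cut off disjoint or nested arcs. In the nested case the inner chord cannot take part in a step or an event until after the outer one has, in either direction of~$\theta$. The vertical sides on one meridian are arcs between consecutive rays of a star, or the two arcs of a chord being stepped over. Hence the rectangles are compatible, and their free vertices form~$X$. The resulting diagram has the same sections as~$F$, so it represents~$F$. The two constructions are mutually inverse.

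Inserting into a walk a step over a chord and back is a vertical bubble. Changing the moment of a step is a shift. Between consecutive events, two walks are paths $w,w'$ in a tree with the same ends, and $ww^{-1}w'$ is obtained from each of them by such insertions. (If there are no events, first use insertions to make the walks agree in one page.) It remains to apply Lemma~\ref{bubble}.
\end{proof}

We define $\langle F\rangle$ to be the class given by this lemma.

\begin{prop}\label{collision}
An isotopy through loop-free surfaces between two generic ones preserves the class.
\end{prop}

\begin{proof}
After a perturbation, the surface is generic except at finitely many moments when two events pass each other. Between these moments the diagram changes by shifts. Consider one such moment. One of the two events is a saddle~$s$; call the other~$e$. We keep the page of~$e$ fixed and start from the side where $e$ precedes~$s$. By Lemma~\ref{walk} we may use any walk.

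\smallskip\noindent\emph{Case 1}: $e$ and $s$ lie in different components of the section. Some chord $\{\varphi_1,\varphi_2\}$ disjoint from~$F$ separates these components, and it persists in nearby pages. Let the walk be in the region of this chord before, between, and after the two events. In the two intervals between these moments, let it go only to the side where the current event lies. Then an exchange move interchanges the events.

\smallskip
Otherwise $e$ and $s$ are joined by an edge of the section, which is unique since there are no loops. On our side of the collision this edge gives a ray of the star of~$e$. Let $y$ be its end, and let $x_0,x$ be the ends of the two adjacent rays, so that $e$ destroys the chord $\{x_0,y\}$ and creates $\{y,x\}$. Reflecting~$\varphi$ if necessary, we assume $y\in(x_0;x)$. The saddle~$s$ joins $\{y,x\}$ to a chord $\{p,q\}$ lying in one of the two sectors next to this ray. On the other side of the collision, $s$ comes first and joins $\{x_0,y\}$ to $\{p,q\}$.

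\smallskip\noindent\emph{Case 2}: the order is $x_0,p,q,y,x$. Let $\theta_2$ and $\theta_3$ be the moments of $e$ and~$s$. Let the walk step over $\{x_0,y\}$ at a moment~$\theta_1$ just before~$\theta_2$, and make no other step until~$\theta_3$. The diagram then contains the rectangles $r_1,\dots,r_4$ of Definition~\ref{flype}, with
$$(\varphi',\varphi_1,\varphi_2,\varphi_3,\varphi'')=(x_0,p,q,y,x).$$
After the flype there is a saddle joining $\{x_0,y\}$ to $\{p,q\}$ at~$\theta_1$, the event~$e$ at~$\theta_2$, and a step at~$\theta_3$, as required.

\smallskip\noindent\emph{Case 3}: the order is $x_0,y,p,q,x$. Let the walk make one step between the events, over $\{y,x\}$. The three meridians form a wrinkle. Reducing it leaves one meridian, on which $x_0,y,p,q,x$ are consecutive vertices of types $\diagup,\diagdown,\diagup,\diagdown,\diagup$. Splitting this meridian at $y,x$ restores our diagram. Splitting it at $q,x_0$ gives the diagram in which $s$ comes first.

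\smallskip
In all cases the meridian of~$e$ stays in place and its free vertices are unchanged, so the moves are fixed on~$R$. Both the moves and the isotopy are pagewise outside a thin wedge around a page whose section is a forest. By Lemma~\ref{alex}(b) their morphisms agree.
\end{proof}

Consequently $\langle F\rangle$ is defined for every loop-free~$F$ by passing to a nearby generic surface, and all isotopies through loop-free surfaces preserve it.

\section{Finger moves}\label{fingers}

\begin{defi}
A \emph{finger} of a Morse surface~$F$ is an embedded triangle~$\Delta$ swept out by arcs $\lambda_\theta\subset P_\theta$, where $\theta$ runs over an interval~$I$. The arcs start at a common point of $A\setminus F$, end on~$F$, avoid~$\partial F$ and the critical points, and are transverse to the sections. Thus $\Delta\cap F$ consists of arcs $\gamma_1,\dots,\gamma_k$, which we number starting from~$A$. The \emph{finger move} pushes them, one after another, along~$\Delta$ slightly past~$A$, each over a slightly shorter interval than the previous one.

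Such fingers are \emph{ordinary}. We also allow \emph{special} fingers, in which one end of~$\gamma_k$ is an extremum. An ordinary finger is \emph{radial} if all $\lambda_\theta$ lie on radii with the same~$\varphi$ and avoid the poles.
\end{defi}

Pushing one arc~$\gamma$ changes the sections as follows. For $\theta\notin I$, a small chord is added near the apex of~$\Delta$. For $\theta$ inside~$I$, the section is cut at~$\gamma$, and the two loose ends are led to~$A$ along~$\lambda_\theta$. At each end of~$I$ a saddle appears, unless $\gamma$ ends there at an extremum. In that case no saddle appears and the extremum is removed. In particular, no loops or extrema are created, and the loops crossing~$\gamma$ are destroyed.

\begin{lemm}\label{finger}
An ordinary finger move on a loop-free surface preserves the class.
\end{lemm}

\begin{proof}
It suffices to push a single arc~$\gamma$. Shortening~$I$ is an isotopy through loop-free surfaces. By Proposition~\ref{collision} we may therefore assume that $F$ is generic and that $I=[\theta_1;\theta_2]$ contains no events. Let $\varphi_0$ be the apex of~$\Delta$. Choose a walk that is in the region of~$\varphi_0$ just before~$\theta_1$, steps over the chord meeting~$\gamma$ at~$\theta_1$, and steps back at~$\theta_2$. The diagram then has a rectangle $I\times J$ with $\varphi_0\in J$, and no other rectangle meets $I\times\{\varphi_0\}$.

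A thin horizontal bubble in this rectangle at the height~$\varphi_0$ changes the sections exactly as the finger move does. Both are supported in a ball around the tile and the triangle, so Lemma~\ref{alex}(a) identifies their morphisms.
\end{proof}

\begin{prop}\label{radial}
The class extends to all Morse surfaces without extrema. It is preserved by isotopies through such surfaces and by ordinary finger moves.
\end{prop}

\begin{proof}
Call a finite set~$S$ of radial fingers with distinct values of~$\varphi$ \emph{sufficient} if every loop of~$F$ meets one of them at an interior point of its interval~$I$. The fingers of~$S$ are disjoint, and applying them all gives a loop-free surface~$F^S$.

Sufficient sets exist. Indeed, $\varphi$ is not constant on a loop. By Sard's theorem, some radius meets the loop away from the pole, is transverse to the section, and avoids $\partial F$, $F\cap A$, and the saddles. Its part between~$A$ and the loop extends to a radial finger. A section has finitely many loops, so finitely many fingers cut it into a forest. They do the same for all nearby sections, and we conclude by the compactness of the $\theta$-circle.

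Put $\langle F\rangle=\langle F^S\rangle$, identifying the presentations by means of the finger moves. Let $S'$ be another sufficient set. By Proposition~\ref{collision} we may perturb its values of~$\varphi$ to make them different from those of~$S$. Then all fingers of $S\cup S'$ are disjoint, so $F^{S\cup S'}$ is obtained by ordinary finger moves from each of the loop-free surfaces $F^S$ and~$F^{S'}$. Lemma~\ref{finger} gives
$$\langle F^S\rangle=\langle F^{S\cup S'}\rangle=\langle F^{S'}\rangle.$$

Now let $F_t$ be an isotopy through Morse surfaces without extrema. A sufficient set for~$F_{t_0}$ persists and stays sufficient for $t$ near~$t_0$. Then $F_t^S$ is an isotopy through loop-free surfaces. So the class is preserved locally in~$t$, and hence along the whole isotopy.

Finally, let $\Delta$ be an ordinary finger meeting~$F$ in one arc. Contracting~$\Delta$ along the arcs~$\lambda_\theta$ is a pagewise isotopy, which makes~$\Delta$ radial. If $S$ is a sufficient set with other values of~$\varphi$, then both $F$ and the result of the move along~$\Delta$ have the class of $F^{S\cup\{\Delta\}}$.
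\end{proof}

\section{The case of a fixed boundary}\label{fixed}

\begin{prop}\label{fixedprop}
The class extends to all surfaces that are standard along their boundary. It is preserved by all isotopies that are stationary near the boundary.
\end{prop}

\begin{proof}
It suffices to treat generic surfaces and isotopies between them.

\smallskip\noindent\emph{Step 1}: Define the class.

Join each extremum~$p$ to~$A$ by an arc in its page transverse to the section. This arc is a side of a thin special finger, which removes~$p$. Removing all extrema in this way gives a surface~$F^\circ$, and we put $\langle F\rangle=\langle F^\circ\rangle$. By Proposition~\ref{radial}, the result can depend only on the arcs.

Let $\lambda,\lambda'$ be two arcs for~$p$ that meet only at~$p$. Suppose that $p$ is a minimum with $\theta(p)=0$. First push the sheets that cross $\lambda$ and~$\lambda'$. Then, for small~$\delta$, do one of the following:
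\begin{itemize}
\item remove $p$ along~$\lambda$ with $I=[0;2\delta]$, and make an ordinary finger move along~$\lambda'$ with $I=[\delta;3\delta]$;
\item remove $p$ along~$\lambda'$ with $I=[0;3\delta]$, and make an ordinary finger move along~$\lambda$ with $I=[\delta;2\delta]$.
\end{itemize}
In both surfaces two small chords stretch along $\lambda$ and~$\lambda'$ and meet in a saddle at $\theta=\delta$, after which the sections coincide. So the surfaces are pagewise isotopic. All of this takes place in a ball around the two triangles and the discs bounded by the small loops at~$p$, and Lemma~\ref{alex}(a) applies. Since ordinary finger moves preserve the class, $\lambda$ and $\lambda'$ give the same result.

Any two arcs from~$A$ to~$p$ are isotopic in the page. Subdivide the isotopy finely and perturb the intermediate arcs to be transverse to the section. Then any two consecutive arcs meet some third such arc only at~$p$. Thus $\langle F\rangle$ is well defined.

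The arcs can be chosen disjoint from any given ordinary finger. Hence ordinary finger moves preserve the class of a generic surface as well.

\smallskip\noindent\emph{Step 2}: Follow an isotopy.

Put the isotopy in general position with respect to~$A$, so that pairs of intersection points appear or disappear at finitely many moments. On the side where such a pair is absent, a short segment of a radius joins~$A$ to the surface. Up to an isotopy transverse to~$A$, passing through the tangency is the ordinary finger move along this segment. We may therefore assume that all $F_t$ are transverse to~$A$, and apply Cerf's theorem to~$\theta$.

Suppose that $F_{t_0}$ is Morse. Choose disjoint special fingers for its extrema. They persist for $t$ near~$t_0$, and $F_t^\circ$ is then an isotopy without extrema. By Proposition~\ref{radial} the class is preserved near~$t_0$.

It remains to pass a birth or a cancellation. Remove the other extrema as above. Up to the sign of~$\theta$, we may assume that the surface changes only in a small ball, where it is given by
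$$\theta=x^3-sx+y^2$$
in suitable coordinates $x,y$ on the pages. Choose an arc from~$A$ that arrives at the origin along the positive $x$-axis, and push the sheets that cross it.

For $s>0$, remove the minimum along this arc. The small chord then stretches along the arc, takes the place of the loops, and joins the rest of the section at the saddle $x=-\sqrt{s/3}$. For $s<0$, make an ordinary finger move along the same arc, with its first saddle at that same value of~$\theta$. Again the small chord stretches along the arc and joins the rest of the section. If both fingers end in the same page, the two surfaces have the same sections. They differ only in a ball that meets them in a disc, so they are pagewise isotopic, and Lemma~\ref{alex}(a) shows that the class is preserved.
\end{proof}

\section{Moving the boundary}\label{boundary}

\begin{lemm}\label{tile}
Suppose that the tile of $r\in\Pi$ is disjoint from~$L$ and meets $\partial\widehat\Pi$ in a single arc made of one, two, or three edges. Then the morphism that shrinks $\widehat\Pi$ across this tile onto $\widehat{\Pi\setminus\{r\}}$ is realizable.
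\end{lemm}

\begin{proof}
We use the symmetries of the basic moves to fix the position of the free corners.

\smallskip\noindent\emph{Two edges}. Let the right corners of~$r$ be free. Their meridian has no other vertices. An exchange move as in the proof of Lemma~\ref{bubble} carries it along~$r$ until it is next to the left side. Now $r$ is removed by an inverse half-wrinkle creation.

\smallskip\noindent\emph{Three edges}. Let the top left corner $v_2=(\theta_0,\varphi_2)$ be the one that is not free. Exchange moves of the same kind shrink~$r$ to a small square $[\theta_0;\theta_0+\varepsilon]\times[\varphi_2-\varepsilon;\varphi_2]$. By the previous case we may add the rectangle $[\theta_0+\varepsilon;\theta_0+2\varepsilon]\times[\varphi_2;\varphi_2-\varepsilon]$. The result is the stabilization of $\Pi\setminus\{r\}$ at $v_1=(\theta_0,\varphi_2-\varepsilon)$ and~$v_2$.

\smallskip\noindent\emph{One edge}. Write $r=r_1=[\theta_1;\theta_2]\times[\varphi';\varphi_3]$, with $(\theta_2,\varphi_3)$ free. In Definition~\ref{flype} take, for small~$\varepsilon$,
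\begin{gather*}
\theta'=\theta_1-\varepsilon,\quad\theta_3=\theta_2+\varepsilon,\quad\theta''=\theta_2+2\varepsilon,\\
\varphi_1=\varphi_3-2\varepsilon,\quad\varphi_2=\varphi_3-\varepsilon,\quad\varphi''=\varphi_3+\varepsilon.
\end{gather*}
Add $r_2,r_3,r_4$ in this order; each has three free corners when added. Apply the flype. Then remove $r_2',r_4',r_1',r_3'$ in this order; when removed, they have three, two, two, and three free corners. The result is $\Pi\setminus\{r\}$.

\smallskip
In each case all other rectangles stay in place, and only a half-disc attached to them is changed. By Lemma~\ref{alex}(a) we obtain the required morphism.
\end{proof}

The boundary components that are not in~$L$ will be called \emph{free}.

\begin{lemm}\label{collar}
Let $G$ be obtained from~$F$ by removing a collar of the free boundary. Suppose that $\partial F\cup\partial G$ is the link of a link diagram and that $F$ is standard along it. Then shrinking~$F$ onto~$G$ preserves the class.
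\end{lemm}

\begin{proof}
The perturbations and fingers that make~$F$ generic and loop-free can be chosen to avoid~$\partial G$. So we assume that $F$ is generic and loop-free, with no event in the pages of the free boundary of~$G$. Choose a walk that steps over each chord of this free boundary, in its page, in the direction prescribed by the two tiles at the pole. The resulting diagram~$\Pi$ represents~$F$ and contains a diagram~$\Pi_0$ representing~$G$.

We remove the rectangles of $\Pi\setminus\Pi_0$ one at a time by Lemma~\ref{tile}. At each stage $\widehat\Pi_0$ is a deformation retract of the current surface. So, unless the two coincide, some tile outside~$\widehat\Pi_0$ has an edge on the boundary. Suppose that this tile meets the boundary in a disconnected set. An arc in the tile joining two components of this set cuts off a disc outside~$\widehat\Pi_0$. The disc contains another tile with an edge on the boundary, and repeating the argument with that tile gives a smaller disc. We thus arrive at a tile that meets the boundary in a single arc.
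\end{proof}

\begin{lemm}\label{bands}
Let $Y$ be a link diagram, and let $C$ be a link in $\mathbb S^3\setminus\widehat Y$ whose components are the cores of disjoint annuli. After an isotopy of~$\mathbb S^3$ stationary near~$\widehat Y$, the union $\widehat Y\cup C$ is the link of a link diagram, and the annuli are standard along~$C$.
\end{lemm}

\begin{proof}
Move $C$ into the domain $0<\tau<1$ and project it to $\mathbb T^2\setminus Y$. Deform the projection into horizontal and vertical segments on distinct levels disjoint from~$Y$, so that at each crossing the vertical strand has the greater~$\tau$. Push the horizontal segments to $\tau=0$ and the vertical ones to $\tau=1$. Now $C$ consists of chords in distinct pages, and $\widehat Y\cup C$ has the required form.

Make the annuli perpendicular to~$A$ at the points of $C\cap A$. Along each chord, the annulus then makes an integer number of half-turns relative to the normal of the page. If this number is not zero, push a point of the chord within its page to an unused point of~$A$, and move one of the two resulting chords to a nearby unused page. This rotates the plane of the U-turn at the new point by a right angle and adds a quarter-turn to each leg. The sense of rotation depends on which way the chord is moved, so we can cancel one half-turn and leave the remaining ones on one of the new chords.

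When no half-turns are left, the annuli can be made transverse to the pages along~$C$. A pagewise isotopy then takes each chord to two radii, and the annulus near the pole to two tiles.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
(ii)$\Rightarrow$(i). Consider one move fixed on~$R$. The tangent planes along~$L$ are the same before and after it, since the types are the same. In an exchange move, the half-pages containing arcs of~$L$ do not slide. In any other move, $L$ meets the supporting ball at most in a common boundary arc of the two half-discs. In both cases the isotopy can be taken fixed on~$L$. It does not turn the surface about~$L$, so it can also be taken to keep the tangent planes.

(i)$\Rightarrow$(ii). A wrinkle creation can split three consecutive sides off a meridian while leaving its free vertices in place. We may thus assume that each meridian of $\Pi$ and~$\Pi'$ carries at most four vertices, and at most three if some of them are free. Then $\widehat\Pi$ and $\widehat\Pi'$ are standard along their boundaries, generic, and loop-free. After shifts we may also assume that $Y=\partial\Pi\cup\partial\Pi'$ is a link diagram and that $\partial\Pi\cap\partial\Pi'=R$.

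By~(i), the two surfaces have the same tangent half-planes along~$L$. At each pole in~$L$ they therefore occupy the same sector with the same number of tiles: one if the two types differ, and two otherwise. So a small pagewise isotopy takes $\widehat\Pi'$ to a surface~$F_1$ that coincides with $F_0=\widehat\Pi$ near~$L$. The isotopy from $F_0$ to~$F_1$ does not turn the surface about~$L$. By the uniqueness of collars we may make it stationary near~$L$. Since $\Pi$ and $\Pi'$ represent $F_0$ and~$F_1$, it remains to show that this isotopy preserves the class.

We decompose its morphism into steps of two kinds:
\begin{enumerate}
\item[(a)] an isotopy stationary near the whole boundary;
\item[(b)] removing or adding a collar of the free boundary.
\end{enumerate}
Thin steps~(b) at the two ends make the free boundary smooth and leave us with a smooth family of embeddings~$f_t$ of one surface. For $t'$ close to~$t$, a partition of unity gives an embedding~$f$, close to both $f_t$ and~$f_{t'}$, that equals~$f_{t'}$ near the free boundary and equals~$f_t$ outside a collar of it. We pass from $f_t$ to~$f$ by removing a slightly wider collar and adding another one, and from $f$ to~$f_{t'}$ by a step~(a). Finitely many such passages cover the isotopy.

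By general position, the intermediate free boundaries in this chain form a link~$C$ disjoint from~$\widehat Y$. Each component of~$C$ comes with a thin annulus, which near this curve contains the surfaces of all steps that involve it. Let $\psi$ be the end of the isotopy given by Lemma~\ref{bands}. Apply~$\psi$ to the whole chain, and add the isotopies $F_0\to\psi(F_0)$ and $\psi(F_1)\to F_1$, which are of kind~(a). The total morphism is unchanged. In the new chain, the steps~(a) preserve the class by Proposition~\ref{fixedprop}, and the steps~(b) preserve it by Lemma~\ref{collar}. Hence $\mu$ is realizable.
\end{proof}

\begin{thebibliography}{9}

\bibitem{BM} J.\,Birman, W.\,Menasco. Studying links via closed braids IV: composite links and split links. \emph{Invent. Math.} \textbf{102} (1990), 115--139.

\bibitem{cerf} J.\,Cerf. La stratification naturelle des espaces de fonctions diff\'erentiables r\'eelles et le th\'eor\`eme de la pseudo-isotopie. \emph{Publ. Math. IH\'ES} \textbf{39} (1970), 5--173.

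\bibitem{crom} P.\,Cromwell. Embedding knots and links in an open book I: Basic properties. \emph{Topology Appl.} \textbf{64} (1995), 37--58.

\bibitem{dp17} I.\,Dynnikov, M.\,Prasolov. Rectangular diagrams of surfaces: representability. \emph{Sb. Math.} \textbf{208} (2017), no.~6, 791--841; arXiv:1606.03497.

\bibitem{dp20} I.\,Dynnikov, M.\,Prasolov. Rectangular diagrams of surfaces: the basic moves. \emph{Proc. Int. Geom. Cent.} \textbf{13} (2020), no.~4, 50--88; arXiv:2011.04995.

\bibitem{dp21} I.\,Dynnikov, M.\,Prasolov. Rectangular diagrams of surfaces: distinguishing Legendrian knots. \emph{J. Topol.} \textbf{14} (2021), no.~3, 701--860; arXiv:1712.06366.

\bibitem{dp24} I.\,Dynnikov, M.\,Prasolov. Rectangular diagrams of Giroux convex surfaces. \emph{Proc. Steklov Inst. Math.} \textbf{325} (2024), 136--162.

\bibitem{IK} T.\,Ito, K.\,Kawamuro. Open book foliation. \emph{Geom. Topol.} \textbf{18} (2014), 1581--1634; arXiv:1112.5874.

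\bibitem{LR} S.\,Lambropoulou, C.\,Rourke. Markov's theorem in 3-manifolds. \emph{Topology Appl.} \textbf{78} (1997), 95--122.

\end{thebibliography}

\end{document}
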